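\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Disc}{Disc}
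\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Smallest generators of typical quartic and quintic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\delta(L)$ be the least Weil height of a generator of the number field $L$. We show that for almost all $S_4$-quartic fields, ordered by discriminant, $\delta(L)$ has the order of magnitude $(|\Delta_L|\log|\Delta_L|)^{1/16}$. For almost all quintic fields we prove a lower bound of order $|\Delta_L|^{1/20}$, which is the size suggested by Schanuel's theorem. We also find all cluster points of $\log\delta(L)/\log|\Delta_L|$ in every even degree, answering a question of Vaaler and Widmer in those degrees.
\end{abstract}

\maketitle

\section{Introduction}

Write $H(\alpha)$ for the absolute multiplicative Weil height of an algebraic number $\alpha$. For a number field $L$ of degree $D>1$ and discriminant $\Delta_L$ put
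\[
\delta(L)=\min\{H(\alpha);\ L=\Q(\alpha)\}.
\]
Up to factors depending on $D$, the number $\delta(L)^D$ is the size of the coefficients of the smallest integer polynomial that defines $L$. One always has
\begin{equation}\label{extreme}
|\Delta_L|^{\frac1{2D(D-1)}}\ll\delta(L)\ll|\Delta_L|^{\frac1{2D}}.
\end{equation}
The lower bound is Silverman's \cite{Sil}. The upper bound was conjectured by Ruppert \cite{Rup} and recently proved by Bhargava and Vemulapalli \cite{BV1}; see also \cite{FSW}. Its exponent is optimal for even $D$ \cite{Wid} and can be lowered for odd $D$ \cite{BV2}.

Ruppert also asked whether the lower bound in \eqref{extreme} always gives the true order. Vaaler and Widmer \cite{VW} showed that it does not if $D$ is composite or $D=5$, and Dubickas \cite{Dub} did the same for all odd $D$. The argument of \cite{VW} applies to most fields at once. For $D=4$ and $D=5$ it gives $\delta(L)>|\Delta_L|^\gamma$ on a set of density $1$ whenever $\gamma<1/(D(D+1))$. That paper ends by asking where the numbers $\log\delta(L)/\log|\Delta_L|$ cluster and how they are distributed. Our main concern is the following form of this problem.

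\begin{question}\label{Q}
What is the order of magnitude of $\delta(L)$ for a typical field of degree $D$?
\end{question}

Let $\cC_D$ be the set of isomorphism classes of fields of degree $D$ whose normal closure has Galois group $S_D$. All densities refer to the ordering by $|\Delta_L|$. By Schanuel's theorem \cite{Scha}, the number of elements of $L$ of height at most $B$ is asymptotic to $|\Delta_L|^{-1/2+o(1)}B^{2D}$ as $B\to\infty$. This suggests the answer $|\Delta_L|^{1/(4D)}$ in $\cC_D$ for $D\geq3$. For $D=3$ that is the lower bound in \eqref{extreme}, and it is typically attained by a reduced binary cubic form. For $D\geq4$ it lies strictly between the two extremes.

We answer Question \ref{Q} for $D=4$. The predicted exponent is correct, but the predicted order of magnitude is not.

\begin{theorem}\label{th4}
For every $\eps>0$ there is a constant $C$ such that the fields $L\in\cC_4$ with
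\[
C^{-1}\bigl(|\Delta_L|\log|\Delta_L|\bigr)^{1/16}\leq\delta(L)\leq C\bigl(|\Delta_L|\log|\Delta_L|\bigr)^{1/16}
\]
have lower density at least $1-\eps$ in $\cC_4$.
\end{theorem}

For comparison, \cite{VW} gives the lower exponent $1/20$, and the upper bounds of \cite{BV2} give at best $3/32$. The other quartic fields of positive density are the dihedral ones, and their behaviour follows from known results. By \cite{CDO} their quadratic subfield has bounded discriminant outside a set of arbitrarily small density. Hence \eqref{extreme} and \eqref{relative} below show that they typically have $\delta(L)\asymp|\Delta_L|^{1/8}$.

In degree $5$ we raise the exponent $1/30$ of \cite{VW} to the predicted value.

\begin{theorem}\label{th5}
For every $\eps>0$ there is a constant $C$ such that the quintic fields $L$ with
\[
\delta(L)\geq C^{-1}|\Delta_L|^{1/20}
\]
have lower density at least $1-\eps$ among all quintic fields.
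\end{theorem}

We expect a matching upper bound in degree $5$, but we have not proved one. Our method gives no density statement for $D\geq6$. The last result concerns cluster points, that is, limits of $\log\delta(L)/\log|\Delta_L|$ along sequences of distinct fields of degree $D$. Its proof is elementary, given \eqref{extreme}.

\begin{theorem}\label{thc}
Let $b>1$ be the smallest divisor of $D$. Every point of the interval
\[
\Bigl[\frac1{2D(D-1)},\ \frac1{2D(b-1)}\Bigr]
\]
is a cluster point, and if $D$ is even there are no others. For $D=3$ every point of $[1/12,1/9]$ is a cluster point.
\end{theorem}

Counting all algebraic numbers of small height, as in \cite{VW}, cannot give Theorems \ref{th4} and \ref{th5}, because most of these numbers generate fields of much larger discriminant. Instead we use Bhargava's parametrizations to turn a generator into a rational point. A quartic field is the base locus of a pencil of conics. A small generator corresponds to a member of the pencil that has small parameter and a rational point. Among conics of height $Y$ the proportion with a rational point is of order $(\log Y)^{-1/2}$, and this is the source of the logarithm. The hardest step is to show that in almost every pencil such a member appears as early as this proportion allows. It combines the equidistribution of closed orbits with a second moment estimate. For a quintic field, a generator gives a plane that is isotropic for four alternating forms, and we count these planes by the geometry of numbers.

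Implied constants may depend on $D$ and on the compact sets fixed along the way. Any other dependence is indicated. We write $|\cdot|$ for Euclidean norms.

\section{Enumerating fields: generators versus rational points}

Let $D\in\{4,5\}$. For $D=4$ let $V$ be the lattice of pairs $A=(A_1,A_2)$ of integral ternary quadratic forms, and put $\phi_A(x)=(A_1(x),A_2(x))$. For $\bs=(s,t)$ we write $\bs A=sA_1+tA_2$. For $D=5$ let $V$ be the lattice of quadruples $A=(A_1,\dots,A_4)$ of integral alternating $5\times5$ matrices. Put $A(x)=\sum x_iA_i$, and let $\phi_A(x)$ be the vector of signed $4\times4$ sub-Pfaffians of $A(x)$, so that $A(x)\phi_A(x)=0$. In both cases $\phi_A$ is an integral quadratic map on $\Z^{D-1}$. The rank of $V$ is $\kappa=12$ or $\kappa=40$ respectively.

Bhargava \cite{B3,B4} attaches to $A$ a ring $R(A)$ of rank $D$, together with an identification $R(A)/\Z=\Z^{D-1}$. We need the following properties.
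\begin{enumerate}
\item[(a)] The ring of integers $\cO_L$ of every field of degree $D$ is some $R(A)$.
\item[(b)] The multiplication table is polynomial in $A$. Replacing $A$ by $tA$ multiplies the basis of $R(A)/\Z$ by $t^2$ if $D=4$, and by $t^5$ if $D=5$. The discriminant $\Disc A$ of $R(A)$ is a form of degree $\kappa$.
\item[(c)] If $\Disc A\neq0$, the zeros of $\phi_A$ in $\mathbb P^{D-2}(\C)$ are the $D$ distinct points given by the primitive idempotents $e_1,\dots,e_D$ of $R(A)\otimes\C$.
\end{enumerate}
Moreover, $\cC_D$ contains $(c_D+o(1))X$ fields with $|\Delta_L|\leq X$, where $c_D>0$, and $\cC_5$ has density $1$ among quintic fields \cite{Bq,Bqu}. From now on $X=T^\kappa$, and $\cK$ denotes a compact subset of $\{A\in V\otimes\R;\ \Disc A\neq0\}$.

\begin{lemma}\label{compact}
For every $\eps>0$ there is a set $\cK$ with the following property. If $X$ is large, then all but $\eps X$ of the fields $L\in\cC_D$ with $|\Delta_L|\leq X$ have $\cO_L\cong R(A)$ for some $A\in V\cap T\cK$.
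\end{lemma}

\begin{proof}
This is the argument of Bhargava and Harron \cite{BH}. Let $\cF$ be the fundamental region in $\{0<|\Disc|\leq1\}$ used in \cite{Bq,Bqu}. By the counting theorems of those papers, $T\cF$ contains $(\vol\cF+o(1))X$ lattice points that give orders in fields of $\cC_D$. For a compact Jordan measurable set $\cK\subset\cF$ the corresponding number is $(\vol\cK+o(1))X$, by Hilbert's irreducibility theorem. Choose $\cK$ with $\vol(\cF\setminus\cK)<\eps$ and subtract.
\end{proof}

We call a ternary form \emph{isotropic} if it has a nontrivial rational zero. We regard alternating matrices as linear forms on $\Lambda=\bigwedge^2\Z^5$.

\begin{proposition}\label{point}
Let $A\in V\cap T\cK$ and $R(A)=\cO_L$.
\begin{enumerate}
\item[(i)] If $D=4$, there is a primitive $\bs\in\Z^2$ with $|\bs|\ll\delta(L)^4T^{-3}$ such that $\bs A$ is isotropic.
\item[(ii)] If $D=5$, there is a nonzero decomposable $\eta\in\Lambda$ with $|\eta|\ll\delta(L)^{10}T^{-16}$ such that $A_1(\eta)=\dots=A_4(\eta)=0$.
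\end{enumerate}
\end{proposition}

\begin{proof}
Let $\alpha$ be a generator of least height, and let $f(t)=a_0\prod_i(t-\alpha_i)$ be its primitive integral minimal polynomial. Its Mahler measure is $M=\delta(L)^D$. We view $\phi=\phi_A$ as a map on $L$ that factors through $L/\Q$. The points in (c) are permuted transitively by the Galois group, so none is rational. Hence $\phi$ has no zero on $L\setminus\Q$.

Put $x(t)=(t-\alpha)^{-1}=\sum_i(t-\alpha_i)^{-1}e_i$. Since $\phi(e_i)=0$, we have
\begin{equation}\label{theta}
\Theta(t):=f(t)\,\phi(x(t))=\sum_{i<j}\phi(e_i+e_j)\,a_0\prod_{k\neq i,j}(t-\alpha_k).
\end{equation}
Thus $\Theta$ is a vector of polynomials with rational coefficients. The polynomial $f(t)x(t)$ has coefficients in $\cO_L$, so $f(t)\Theta(t)=\phi(f(t)x(t))$ has integer coefficients. By Gauss's lemma, so does $\Theta$. Modulo scalars we have $x(t)=\alpha t^{-2}+O(t^{-3})$ as $t\to\infty$. Hence $\Theta$ has degree $D-4$ and leading coefficient $a_0\phi(\alpha)\neq0$.

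The idempotents are bounded on $\cK$. By (b), the coordinates of $e_i$ are therefore $O(T^{-2})$ if $D=4$ and $O(T^{-5})$ if $D=5$. The coefficients of $\phi$ are $O(T)$ and $O(T^2)$ respectively. So \eqref{theta} shows that the coefficients of $\Theta$ are $O(MT^{-3})$ if $D=4$, and $O(MT^{-8})$ if $D=5$.

If $D=4$, take $\bs$ primitive and orthogonal to the constant vector $\Theta=a_0\phi(\alpha)$. Then $\bs A$ vanishes at $\alpha$.

If $D=5$, write $\Theta(t)=tv+v'$. Since $v\neq0$ and $\Theta$ has no rational zero, the vectors $v,v'\in\Z^5$ are independent. From $A(x(t))\Theta(t)=0$ we get $v^{\mathsf T}A(x(t))v'=0$. The elements $x(t)$ with $t\in\Q$ span $L$, so $\eta=v\wedge v'$ has the required properties.
\end{proof}

For $D=4$ there is a converse, provided that the conic has a small parametrization. It rests on the classical relation between binary quartic forms and pairs of conics; compare \cite{Wood}.

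\begin{lemma}\label{converse}
Let $D=4$, $A\in V\cap T\cK$ and $R(A)=\cO_L$. Let $\bs\in\Z^2$ be primitive with $|\bs|\asymp P$. Suppose that $\nu$ is a nonsingular integral $3\times3$ matrix with $|\nu|\ll TP$, and that $\bs A$ vanishes identically on $\nu(u^2,uv,v^2)^{\mathsf T}$. Then $\delta(L)^4\ll T^3P$.
\end{lemma}

\begin{proof}
Complete $\bs$ to a basis $\bs,\bs'$ of $\Z^2$, and put
\[
f(u,v)=(\bs'A)\bigl(\nu(u^2,uv,v^2)^{\mathsf T}\bigr).
\]
There is a real $c$ with $|\bs'-c\bs|\ll1/P$, and replacing $\bs'$ by $\bs'-c\bs$ does not change $f$. So $f$ is an integral binary quartic form with coefficients $O((T/P)(TP)^2)$. Its roots are the parameters of the four points in (c) on the conic $\bs A=0$. Hence one of them generates a field isomorphic to $L$.
\end{proof}

\section{Bounds for the counting functions}

We now bound the number of $A$ for which the conclusion of Proposition \ref{point} can hold. The quartic case is short.

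\begin{lemma}\label{count4}
Let $D=4$, $T\geq2$ and $1\leq P\leq T$. The number of $A\in V$ with $|A|\leq T$ such that $\bs A$ is isotropic for some primitive $\bs$ with $|\bs|\leq P$ is $O(P^2T^{12}(\log T)^{-1/2})$.
\end{lemma}

\begin{proof}
Serre \cite{Ser1} proved that there are $O(Y^6(\log Y)^{-1/2})$ isotropic integral ternary forms with coefficients at most $Y$. Fix $\bs$ and apply this with $Y\asymp T|\bs|$. Each form equals $\bs A$ for $O((T/|\bs|)^6)$ pairs $A$. Now sum over $\bs$.
\end{proof}

In the quintic case we use Minkowski's theorems and Mahler's transference and compound theorems. We also use Schmidt's result \cite{Schm} that $\Z^5$ has $O(h^5)$ primitive sublattices of a given rank and of determinant at most $h$.

\begin{proposition}\label{count5}
Let $D=5$ and $1\leq B\leq T^4$. The number of $A\in V$ with $|A|\leq T$ that annihilate a nonzero decomposable $\eta\in\Lambda$ with $|\eta|\leq B$ is $O(BT^{36})$.
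\end{proposition}

\begin{proof}
We may assume that $T$ is large. Let $K_A\subset\Lambda$ be the common kernel of $A_1,\dots,A_4$. If $\xi\in\Lambda$ is primitive and $|\xi|\leq B^{1/6}$, then the integral linear forms vanishing at $\xi$ make up a lattice of rank $9$ and determinant $|\xi|$. Its successive minima are $O(T)$, so it has $O(T^9/|\xi|)$ points of length at most $T$. As $\Lambda$ has rank $10$,
\[
\sum_{0<|\xi|\leq B^{1/6}}(T^9/|\xi|)^4\ll BT^{36}.
\]
It therefore suffices to count those $A$ for which $K_A$ has no nonzero vector of length at most $B^{1/6}$. For such an $A$ let $\eta$ be a shortest nonzero decomposable vector of $K_A$. It is the Pl\"ucker vector of a primitive lattice $\Pi\subset\Z^5$ of rank $2$ and determinant $|\eta|\leq B$.

Let $\rho_1\leq\dots\leq\rho_9$ be the successive minima of the orthogonal projection of $\Lambda$ along $\eta$. Their product is $\asymp1/|\eta|$. Let $j$ be the number of them that are smaller than $1/T$. The integral forms vanishing at $\eta$ make up the dual lattice. So the number $n(\eta)$ of such forms of length at most $T$ satisfies
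\begin{equation}\label{neta}
n(\eta)\ll\prod_{i=1}^9\max(1,T\rho_i)\ll\frac{T^{9-j}}{|\eta|\rho_1\cdots\rho_j}.
\end{equation}
We must bound $\sum n(\eta)^4$ over the vectors $\eta$ that occur. Note that if $\xi\in\Lambda$ has a projection shorter than $1/T$, then each integer $A_i(\xi)$ has modulus less than $1$. Hence $\xi\in K_A$.

The vectors with $j=0$ contribute $O(T^{36}\sum|\eta|^{-4})=O(BT^{36})$.

If $j\geq2$, then $K_A$ contains a lattice of rank $j+1$ and determinant at most $|\eta|\rho_1\cdots\rho_j$. By our assumption on $K_A$ this determinant is $\gg B^{(j+1)/6}$. Hence $n(\eta)\ll T^7B^{-1/2}$, and the contribution is $O(B^3T^{28})=O(BT^{36})$.

It remains to treat $j=1$. Restrict to dyadic ranges $|\eta|\asymp R$ and $\rho_1\asymp\rho\ll1/T$, and let $\xi\in K_A$ have a projection of length $\rho_1$. For every primitive $v\in\Pi$ we have $\eta\wedge v=0$, and so $|\xi\wedge v|\ll\rho|v|$.

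We claim that $\xi\wedge v\neq0$. Otherwise all vectors of $\Z\eta+\Z\xi$ would be decomposable. This lattice contains a nonzero vector of length $O((|\eta|/T)^{1/2})$, contrary to the choice of $\eta$.

So $v\wedge\Lambda$ has a nonzero vector of length $O(\rho|v|)$. This lattice is the exterior square of the projection of $\Z^5$ along $v$, scaled by $|v|$. Its first minimum is thus comparable to $|v|$ times the product of the first two minima of that projection. It follows that $v$ lies in a primitive lattice of rank $3$ and determinant $h\ll\rho|v|$. If $|v|\leq x$, then the minima of this lattice are $O(h)=O(x)$, so it has $O(x^3/h)$ points of length at most $x$. Summing over these lattices, we find that there are $O(\rho^4x^7)$ possibilities for such a $v$ with $|v|\leq x$.

Let $v_1,v_2$ be a reduced basis of $\Pi$ with $|v_1|\asymp x$ and $|v_2|\asymp y$, where $x\leq y$ and $xy\asymp R$. Each of the pairs $(v_1,v_2+iv_1)$ with $0\leq i\leq y/x$ consists of primitive vectors and determines $\Pi$. Hence there are $O((x/y)\rho^8R^7)$ choices for $\Pi$. After summing over dyadic $x$, there are $O(\rho^8R^7)$. By \eqref{neta} they contribute
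\[
\ll\rho^8R^7\bigl(T^8/(R\rho)\bigr)^4=\rho^4R^3T^{32}.
\]
The sum over dyadic $\rho\ll1/T$ and $R\ll B$ is $O(B^3T^{28})=O(BT^{36})$.
\end{proof}

\section{Isotropic ternary forms}

To apply Lemma \ref{converse} we need many forms with a small parametrization, and we need to know their distribution in residue classes. Gamburd, Ghosh, Sarnak and Whang \cite{GGSW} have counted isotropic ternary forms asymptotically by means of homogeneous dynamics. We follow the same idea, but we keep track of congruences and of the parametrizing matrix. For the role of such matrices see also \cite{HB}.

Put $J_a=ay^2-xz$. Let $d(Q)$ be the determinant of a ternary form $Q$, normalized so that $d(J_a)=a$. It is an integral polynomial in the coefficients of $Q$. Let $\cI_N$ be the set of forms modulo $N$ that have a nonsingular $\mathbb F_p$-point for each prime $p\mid N$. Put $g_p(c)=1$ if $p\nmid c$, and $g_p(c)=(1+1/p)/2$ if $p\mid c$.

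\begin{lemma}\label{orbits}
The set $\{r\in\cI_N;\ d(r)\equiv c\}$ is the $\SL_3(\Z/N\Z)$-orbit of $J_c$. It has $N^5\prod_{p\mid N}(1-p^{-3})g_p(c)$ elements.
\end{lemma}

\begin{proof}
We may take $N=p^k$. A nonsingular zero lifts to $\Z_p$ and lies in a unimodular hyperbolic plane. Splitting off this plane gives the first claim. Modulo $p$ there are $p^5-p^2$ nonsingular forms for each $c\neq0$. For $c=0$ we count the products of two independent linear forms, of which there are $(p-1)\binom{p^2+p+1}2$. The gradient of $d$ does not vanish at $J_c$, so each of these forms has $p^{5(k-1)}$ lifts with the prescribed determinant.
\end{proof}

Let $\bar g_p=1-1/(2p)+1/(2p^2)$ be the mean of $g_p$ modulo $p$. By the lemma, the density of $\cI_N$ is
\[
\sigma(N)=\prod_{p\mid N}(1-p^{-3})\,\bar g_p .
\]
Let $h$ be the multiplicative function supported on squarefree numbers with $h(p)=\sigma(p)^{-1}-1=1/(2p)+O(p^{-2})$.

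Let $\iota:\SL_2\to\SO(J_1)$ be the representation on $(u^2,uv,v^2)^{\mathsf T}$. For a real matrix $\nu$ of positive determinant put
\[
Q_\nu=\det(\nu)\,J_1\circ\nu^{-1}.
\]
This form vanishes on $\nu(u^2,uv,v^2)^{\mathsf T}$. Also $d(Q_\nu)=\det\nu$, and $Q_{c\nu}=cQ_\nu$ for $c>0$. For an integer $a\geq1$ put
\[
\nu_a=\mathrm{diag}(1,1,a),\qquad\cN_a=\SL_3(\Z)\,\nu_a\,\iota(\SL_2(\Z)).
\]
If $\nu=\gamma\nu_a\iota(\beta)\in\cN_a$, then $Q_\nu=J_a\circ\gamma^{-1}$. The matrix $\nu_a\iota(\beta)\nu_a^{-1}$ is integral precisely when $a$ divides the upper right entry of $\beta$, that is, when $\beta\in\Gamma^0(a)$. So $\cN_a$ is the disjoint union of the cosets $\SL_3(\Z)\nu_a\iota(\beta)$ with $\beta\in\Gamma^0(a)\backslash\SL_2(\Z)$. Their number is $\psi(a)=a\prod_{p\mid a}(1+1/p)$. Let $\omega(a)$ be the number of primes dividing $a$.

\begin{lemma}\label{mult}
For a given $Q$, the matrices $\nu\in\cN_a$ with $Q_\nu=Q$ give at most $2^{\omega(a)}$ different lattices $\nu\Z^3$.
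\end{lemma}

\begin{proof}
Write $\nu=\gamma\nu_a\iota(\beta)$, and put $\ell=z\circ\gamma^{-1}$ and $\ell'=x\circ\gamma^{-1}$. Then $\nu\Z^3$ is the kernel of $\ell$ modulo $a$, and $Q\equiv-\ell\ell'\pmod a$. The two factors are independent modulo every prime. By Hensel's lemma such a factorization is unique modulo each prime power, up to order and units.
\end{proof}

We use the following consequence of \cite[Theorem 1.3]{EMV}, whose qualitative form goes back to Mozes and Shah \cite{MS}. Let $G$ be the group of real points of a semisimple $\Q$-group, and let $\Gamma$ be a congruence subgroup. Let $G_0\subset G$ be a connected semisimple subgroup without compact factors whose Lie algebra has trivial centralizer. Let $x_aG_0$ be a sequence of closed orbits in $\Gamma\backslash G$. Suppose that for every subgroup $G_0\subset S\subsetneq G$ the volume of $x_aS$ tends to infinity, where a non-closed orbit has infinite volume. Then the orbits $x_aG_0$ become equidistributed in $\Gamma\backslash G$.

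\begin{lemma}\label{equi}
Fix $N$, a class $r\in\cI_N$ and a function $F\in C_c(\SL_3(\R))$. Normalize Haar measure so that $\SL_3(\Z)$ has covolume $1$. As $a\to\infty$ with $a\equiv d(r)\pmod N$,
\[
\frac1{\psi(a)}\sum_{\substack{\nu\in\cN_a\\ Q_\nu\equiv r\ (N)}}F(a^{-1/3}\nu)\longrightarrow\frac{\int F}{N^5\prod_{p\mid N}(1-p^{-3})g_p(d(r))}.
\]
\end{lemma}

\begin{proof}
Let $\Gamma(N)\subset\SL_3(\Z)$ be the principal congruence subgroup, and put $\tilde\nu_a=a^{-1/3}\nu_a$. We take
\[
G=\SL_3(\R)\times\SL_2(\R),\qquad\Gamma=\Gamma(N)\times\SL_2(\Z),\qquad x_a=\Gamma(\tilde\nu_a,1),
\]
and $G_0=\{(\iota(g),g);\ g\in\SL_2(\R)\}$. The orbit $x_aG_0$ is closed, because its stabilizer contains a subgroup of finite index in $\SL_2(\Z)$.

The Lie algebra of $G$ has no trivial $G_0$-submodule. Modulo the Lie algebra of $G_0$ it is the sum of two irreducible modules, of dimensions $3$ and $5$. The one of dimension $5$ lies in $\mathfrak{sl}_3$ and generates it. Hence a proper intermediate subgroup $S$ projects into $\SO(J_1)(\R)$ in the first factor. The volume of $x_aS$ is therefore $\gg$ the covolume of
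\[
\Gamma_a=\{g\in\SO(J_1)(\R);\ \nu_ag\nu_a^{-1}\in\SL_3(\Z)\}.
\]
For $g\in\Gamma_a$ we have $\nu_ag\in\cN_a$ and $Q_{\nu_ag}=J_a$. By Lemma \ref{mult}, the subgroup $\Gamma_a\cap\SL_3(\Z)$ has index at most $2^{\omega(a)}$ in $\Gamma_a$. This subgroup contains $\iota(\Gamma^0(a))$ with bounded index, since $\iota(\SL_2(\Z))$ has finite index in $\SO(J_1)(\Z)$. So the covolume of $\Gamma_a$ is $\gg\psi(a)2^{-\omega(a)}$, which tends to infinity. Thus the orbits $x_aG_0$ become equidistributed.

Test this against $F_1\otimes F_2$, where $F_1$ is continuous with compact support, and $F_2$ has integral $1$ and is supported near the identity coset. As $F_1$ is uniformly continuous, we find that the finite sets $\Gamma(N)\tilde\nu_a\iota(\SL_2(\Z))$ become equidistributed in $\Gamma(N)\backslash\SL_3(\R)$. Now take
\[
F_1(g)=\sum_{\substack{\gamma\in\SL_3(\Z)\\ J_a\circ\gamma^{-1}\equiv r\ (N)}}F(\gamma g),
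\]
which depends on $a$ only modulo $N$. The value $F_1(\tilde\nu_a\iota(\beta))$ depends only on the coset $\Gamma^0(a)\beta$, and its average over $\beta$ is the left side of the assertion. The mean of $F_1$ is $\int F$ divided by the size of the orbit in Lemma \ref{orbits}.
\end{proof}

For a function $w$ on integral ternary forms, a cube $\cD\subset\R^6$ and a parameter $Y$, we write
\[
\langle w\rangle_{\cD,r,N}=\frac{N^6}{Y^6\vol\cD}\sum_{\substack{Q\in Y\cD\\ Q\equiv r\ (N)}}w(Q).
\]

\begin{proposition}\label{weights}
Let $\cQ$ be a compact cube of real forms of signature $(2,1)$. There are nonnegative functions $w=w_Y$, for $Y\geq2$, with the following properties.
\begin{enumerate}
\item[(i)] We have $w\ll1$. If $w(Q)>0$, then $Q=Q_\nu$ for an integral matrix $\nu$ with $|\nu|\ll Y$.
\item[(ii)] For fixed $N$, $r$ and a fixed cube $\cD\subset\cQ$, as $Y\to\infty$,
\[
\langle w\rangle_{\cD,r,N}=\bigl(1_{\cI_N}(r)\,\sigma(N)^{-1}+o(1)\bigr)(\log Y)^{-1/2}.
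\]
\item[(iii)] Uniformly for $N\leq Y^{1/10}$, all $r$, and all cubes $\cD$ of side at least $Y^{-1/2}$,
\[
\langle w\rangle_{\cD,r,N}\ll\sigma(N)^{-1}(\log Y)^{-1/2}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Psi\geq0$ be a continuous function of compact support on $\GL_3^+(\R)$, to be chosen below. Put
\[
w(Q)=\sum_{a\geq1}2^{-\omega(a)}\sum_{\substack{\nu\in\cN_a\\ Q_\nu=Q}}\Psi(\nu/Y).
\]
Only $a=d(Q)$ contributes. If two matrices $\nu,\nu'$ in the sum give the same lattice, then $\nu^{-1}\nu'$ is integral and bounded. So Lemma \ref{mult} gives (i).

Since $J_a$ has a nonsingular zero modulo every prime, $w$ is supported on forms that lie in $\cI_p$ for all $p$. For (iii) write $Q=r+Nx$. Then $x$ ranges over a cube of side at least $Y^{2/5}$, and it avoids a proportion $1-\sigma(p)$ of the classes modulo each $p\nmid N$. The large sieve \cite[Chapter 12]{Ser2} gives
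\[
\langle w\rangle_{\cD,r,N}^{-1}\gg\sum_{\substack{n\leq Y^{1/5}\\(n,N)=1}}h(n)\geq\sigma(N)\sum_{n\leq Y^{1/5}}h(n)\gg\sigma(N)(\log Y)^{1/2}.
\]

For (ii) we may assume that $r\in\cI_N$. Let $\Phi$ be a continuous function on real forms, and put
\[
I(\tau)=\int_{\SL_3(\R)}\Psi(\tau^{1/3}g)\,\Phi(Q_{\tau^{1/3}g})\,dg .
\]
We apply Lemma \ref{equi} to this integrand with $\tau=a/Y^3$. The integrands form a compact family, so the convergence is uniform. Since $\psi(a)2^{-\omega(a)}=a\prod_pg_p(a)$, we obtain
\[
\sum_{Q\equiv r\ (N)}w(Q)\Phi(Q/Y)=\frac1{N^5\prod_{p\mid N}(1-p^{-3})}\sum_{\substack{a\asymp Y^3\\ a\equiv d(r)\ (N)}}a\bigl(I(a/Y^3)+o(1)\bigr)\prod_{p\nmid N}g_p(a).
\]
The last product depends only on the part of $a$ that is coprime to $N$. The Selberg--Delange method \cite[Chapter II.5]{Ten}, applied with Dirichlet characters modulo $N$, therefore gives for every class $c$
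\[
\sum_{\substack{a\leq x\\ a\equiv c\ (N)}}\ \prod_{p\nmid N}g_p(a)\sim\frac{c_0\,x}{N(\log x)^{1/2}}\prod_{p\mid N}\bar g_p^{\,-1},
\]
with an absolute constant $c_0>0$. By partial summation,
\[
\sum_{Q\equiv r\ (N)}w(Q)\Phi(Q/Y)=\frac{Y^6}{N^6\sigma(N)(\log Y)^{1/2}}\Bigl(\frac{c_0}{\sqrt3}\int_0^\infty\tau I(\tau)\,d\tau+o(1)\Bigr).
\]
The map $\nu\mapsto Q_\nu$ is a submersion of $\GL_3^+(\R)$ onto the forms of signature $(2,1)$. So the main term in the bracket is the integral of $\Phi$ against a continuous density, which does not depend on $N$ or $r$. This density is positive on $\cQ$ if $\Psi$ is positive on a large enough compact set. After multiplying $\Psi$ by a suitable continuous function of $Q_\nu$, it equals $1$ on $\cQ$. Approximating $1_\cD$ by continuous functions proves (ii).
\end{proof}

\section{Isotropic members of a pencil}

In this section $D=4$. We first show that there is no local obstruction to meeting the support of $w$.

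\begin{lemma}\label{local}
If $R(A)$ is the ring of integers of a quartic field, then for every prime $p$ there is an $\bs$ such that $\bs A$ lies in $\cI_p$ modulo $p$.
\end{lemma}

\begin{proof}
Suppose not. It suffices to find an integral pair that is rationally equivalent to $A$ and has smaller $|\Disc|$. By (c), such a pair would give an order in the same field, which is impossible. We may change bases in $\Z^2$ and $\Z^3$ freely.

If $A_1,A_2$ are dependent modulo $p$, we may assume that $p\mid A_1$, and we take $(A_1/p,A_2)$. Otherwise each of the $p+1$ members of the pencil over $\mathbb F_p$ is a double line, with $p+1$ rational points, or a pair of conjugate lines, with one. The members cover all $p^2+p+1$ points of the plane, so at least two of them are double lines. We may therefore assume that the coefficients of $xz$, $yz$ and $z^2$ in both forms are divisible by $p$. We may also assume that the coefficient of $z^2$ in $A_1$ is zero. Then the pair
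\[
\bigl(p^{-2}A_1(px,py,z),\ p^{-1}A_2(px,py,z)\bigr)
\]
is integral, and its discriminant is $p^{16}p^{-18}\Disc A$.
\end{proof}

The next proposition is proved by a second moment argument, as is usual for random Diophantine equations; see for instance \cite{BLS}. Here the mean number of solutions stays bounded. Also, the correlations involve moduli that grow with $T$, while Proposition \ref{weights}(ii) covers only fixed moduli. We control the large moduli by applying (iii) to their least common multiple.

\begin{proposition}\label{pencil}
For every $\cK$ and every $\eps>0$ there is a constant $C$ with the following property. If $T$ is large, then at most $\eps T^{12}$ points $A\in V\cap T\cK$ have $R(A)=\cO_L$ for a quartic field $L$ with $\delta(L)^4>CT^3(\log T)^{1/4}$.
\end{proposition}

\begin{proof}
Fix $A^*\in\cK$. A real point outside the three singular members of its pencil lies on a nonsingular member, which must be indefinite. So $\tau^*A^*$ has signature $(2,1)$ for some $\tau^*\in\R^2$. Choose a cube $\cQ$ as in Proposition \ref{weights} around this form. Choose a closed square $\Omega\not\ni0$ around $\tau^*$, and a smooth probability density $\chi$ on $V\otimes\R$ with compact support and $\chi(A^*)>0$. We take them so small that $\tau A$ is in the interior of $\cQ$ whenever $\tau\in\Omega$ and $A\in\operatorname{supp}\chi$.

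Let $z\geq2$ and $\lambda\geq1$ be parameters, and put
\[
W=\prod_{p\leq z}p,\qquad P=\lambda(\log T)^{1/4},\qquad Y=TP,\qquad\mu=\sigma(W)^{-1}(\log Y)^{-1/2}.
\]
The symbol $o(1)$ refers to $T\to\infty$ with all other parameters fixed. Fix a class $A^0$ modulo $W$ that contains a pair giving the ring of integers of a quartic field. By Lemma \ref{local} there is a class $\bs^0$ modulo $W$ with $r=\bs^0A^0\in\cI_W$. Let $\cS$ be the set of primitive vectors $\bs\in P\Omega$ with $\bs\equiv\bs^0\pmod W$. Then $|\cS|\asymp_zP^2$, and so $\mu|\cS|\asymp_z\lambda^2$. Put
\[
Z(A)=\sum_{\bs\in\cS}w(\bs A),\qquad\E F=(W/T)^{12}\sum_{A\equiv A^0\ (W)}\chi(A/T)F(A).
\]
Note that $\E1=1+o(1)$.

\emph{The first moment.} For $\tau\in\Omega$ let $\chi_\tau$ be the density of $\tau A$ when $A$ has density $\chi$. These densities form an equicontinuous family supported in $\cQ$. For $Q\equiv r\pmod W$, the solutions $A\equiv A^0$ of $\bs A=Q$ form a translate of a lattice of rank $6$ and mesh $O(WP)$. Comparing the sum over them with an integral, and then using Proposition \ref{weights}(ii), we get
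\[
\E\,w(\bs A)=(W/Y)^6\sum_{\substack{Q\in Y\cQ\\ Q\equiv r\ (W)}}w(Q)\bigl(\chi_{\bs/P}(Q/Y)+o(1)\bigr)=(1+o(1))\mu,
\]
uniformly for $\bs\in\cS$. Hence $\E Z=(1+o(1))\mu|\cS|$. Since $w\ll1$, the diagonal terms contribute $O(\mu|\cS|)$ to $\E Z^2$.

\emph{Correlations.} For a cube $\cD\subset\cQ$ and an integer $k\geq1$ put
\[
\cE(\cD,k)=k^{-6}\sum_{x\in(\Z/k\Z)^6}\langle w\rangle_{\cD,\,r+Wx,\,kW}^2 .
\]
If $kW\leq Y^{1/10}$ and $\cD$ has side at least $Y^{-1/2}$, then Proposition \ref{weights}(iii) gives
\begin{equation}\label{sieve}
\cE(\cD,k)\ll\mu^2\bigl(k/\varphi(k)\bigr)^2 ,
\end{equation}
where $\varphi$ is Euler's function.

Let $\bs\neq\bs'$ be in $\cS$, and put $k=|\det(\bs,\bs')|$. Then $1\leq k\ll P^2$, and for given $\bs$ and $k$ there are $O(1)$ choices of $\bs'$. Complete $\bs$ to a basis $\bs,\bs''$ of $\Z^2$ such that $\bs'=c\bs+k\bs''$. Then $(c,k)=1$. Write $\bs A=r+Wx$ and $\bs'A=r+Wx'$. As $A$ runs through its class, the pair $(x,x')$ runs once through the solutions of a congruence $x'\equiv cx+x_0\pmod k$.

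Let $\tilde\chi$ be the density of $(\bs A/P,\bs'A/P)$ when $A$ has density $\chi$. Then
\[
\E\,w(\bs A)w(\bs'A)=k^6(W/Y)^{12}\sum_{x'\equiv cx+x_0\ (k)}\tilde\chi\Bigl(\frac{r+Wx}Y,\frac{r+Wx'}Y\Bigr)w(r+Wx)\,w(r+Wx').
\]
Divide $\cQ$ into equal cubes $\cD$. On each product of two cubes, bound $\tilde\chi$ by its supremum and apply the Cauchy--Schwarz inequality in $x$ modulo $k$. Since $x\mapsto cx+x_0$ permutes the classes modulo $k$, this gives
\begin{equation}\label{corr}
\E\,w(\bs A)w(\bs'A)\leq\Sigma\cdot\max_\cD\cE(\cD,k),
\end{equation}
where $\Sigma$ is the upper Riemann sum of $\tilde\chi$ for this subdivision.

Fix a small $\theta>0$. If $k<\theta P^2$, we use cubes of side $\asymp k/P^2$. The inverse of the matrix with rows $\bs/P,\bs'/P$ has norm $O(P^2/k)$, so $\Sigma\ll1$. By \eqref{sieve} and \eqref{corr}, these pairs contribute
\begin{equation}\label{smallk}
\ll\mu^2|\cS|\sum_{k<\theta P^2}\bigl(k/\varphi(k)\bigr)^2\ll_z\theta\,\mu^2|\cS|^2 .
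\end{equation}
For $k\geq\theta P^2$ the densities $\tilde\chi$ lie in a compact family. So there is a single subdivision, depending only on $\theta$, with $\Sigma\leq1+\theta$ for all these pairs. We use this subdivision from now on.

\emph{Averaging over the modulus.} By Parseval's identity,
\[
\cE(\cD,k)=\sum_{q\mid k}\cE^*(\cD,q),
\]
where
\[
\cE^*(\cD,q)=\sum_\vartheta\Bigl|\frac{W^6}{Y^6\vol\cD}\sum_{r+Wx\in Y\cD}w(r+Wx)\,e^{2\pi i\vartheta\cdot x}\Bigr|^2
\]
and $\vartheta$ runs over the elements of exact order $q$ in $(\Q/\Z)^6$. For fixed $q$, Proposition \ref{weights}(ii) gives
\[
\cE(\cD,q)=(1+o(1))\,\mu^2\prod_{p\mid q,\ p>z}\bigl(1+h(p)\bigr).
\]
By M\"obius inversion, $\cE^*(\cD,q)=(h(q)+o(1))\mu^2$ if $(q,W)=1$, and $\cE^*(\cD,q)=o(\mu^2)$ otherwise. For a fixed squarefree $q$ coprime to $W$, the proportion of pairs $\bs,\bs'$ with $q\mid k$ tends to $\prod_{p\mid q}(p+1)^{-1}\leq1/q$. So for any fixed $q_0$, the terms with $q\leq q_0$ contribute at most
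\[
\mu^2|\cS|^2\Bigl(\prod_{p>z}\bigl(1+h(p)/p\bigr)+o(1)\Bigr)=\mu^2|\cS|^2\bigl(1+O(1/z)+o(1)\bigr)
\]
to $\sum_{\bs\neq\bs'}\max_\cD\cE(\cD,k)$.

For an arbitrary $q$ there are $O_z(|\cS|^2/q)$ pairs with $q\mid k$, and there are none unless $q\ll P^2$. If $2\leq R\ll P^2$, then the least common multiple $k_R$ of the integers up to $R$ is at most $3^R=\exp(O_\lambda((\log T)^{1/2}))$. So \eqref{sieve} applies to it, and
\[
\sum_{q\leq R}\cE^*(\cD,q)\leq\cE(\cD,k_R)\ll\mu^2(\log R)^2 .
\]
We sum over dyadic ranges of $q$ and over the finitely many cubes. This shows that the terms with $q>q_0$ contribute $O_{z,\theta}(q_0^{-1/2}\mu^2|\cS|^2)$.

\emph{Conclusion.} Combine these bounds with \eqref{corr}, \eqref{smallk} and the diagonal terms. Let first $T\to\infty$, then $q_0\to\infty$, and then $\theta\to0$. We obtain
\[
\limsup_{T\to\infty}\ \E\Bigl(\frac Z{\mu|\cS|}-1\Bigr)^2\leq O(1/z)+O_z(\lambda^{-2}).
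\]
If $R(A)=\cO_L$ and $Z(A)>0$, then $\delta(L)^4\ll\lambda T^3(\log T)^{1/4}$, by Proposition \ref{weights}(i) and Lemma \ref{converse}. Summing over the classes $A^0$, we see that the pairs $A$ that give the ring of integers of a field violating this bound satisfy
\[
\sum_A\chi(A/T)\leq\bigl(O(1/z)+O_z(\lambda^{-2})+o(1)\bigr)T^{12}.
\]
Finitely many of the open sets $\{\chi>\chi(A^*)/2\}$ cover $\cK$. Choosing first $z$ and then $\lambda$ large enough proves the proposition.
\end{proof}

\section{Density results}

Let $\eps>0$, and choose $\cK$ by Lemma \ref{compact}. Apart from $\eps X$ exceptions, every $L\in\cC_D$ with $|\Delta_L|\leq X$ is represented by some $A\in V\cap T\cK$, and then $|\Delta_L|\asymp X$. Different fields are represented by different points. In what follows, $\theta>0$ is small and fixed, and $X$ is large.

Let $D=4$. By Proposition \ref{point}(i) and Lemma \ref{count4}, the number of represented fields with
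\[
\delta(L)^4\leq\theta\,T^3(\log T)^{1/4}
\]
is $O(\theta^2X)$. This is at most $\eps X$ if $\theta$ is small enough. By Proposition \ref{pencil}, at most $\eps X$ represented fields have $\delta(L)^4>CT^3(\log T)^{1/4}$. For represented fields we have
\[
T^3(\log T)^{1/4}\asymp(|\Delta_L|\log|\Delta_L|)^{1/4}.
\]
Since $\cC_4$ has $\gg X$ fields with $|\Delta_L|\leq X$, and $\eps$ is arbitrary, Theorem \ref{th4} follows.

Let $D=5$. If a represented field has $\delta(L)^5\leq\theta T^{10}$, then Proposition \ref{point}(ii) provides a vector $\eta$ with $|\eta|\ll\theta^2T^4$. By Proposition \ref{count5}, there are $O(\theta^2X)$ such fields. Since $T^{10}\asymp|\Delta_L|^{1/4}$, and $\cC_5$ has density $1$ among quintic fields, this proves Theorem \ref{th5}.

\section{Cluster points}

We turn to Theorem \ref{thc}. We need the relative form of Silverman's bound \cite[Theorem 2]{Sil}. If $F\subset L$ and $[L:F]=b>1$, then
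\begin{equation}\label{relative}
\delta(L)\gg\bigl(|\Delta_L|/|\Delta_F|^b\bigr)^{\frac1{2D(b-1)}} .
\end{equation}
Widmer \cite{Wid} used this with a fixed $F$ to show that the upper bound in \eqref{extreme} is sharp in even degree. We let $F$ vary, using the example of Ruppert and Masser recalled in \cite{VW}.

Write $D=bm$. Take distinct primes $p,q,r,s>D$ with $p<q<2p$ and $r<s<2r$, and put
\[
\alpha=(p/q)^{1/D}(r/s)^{1/b},\qquad L=\Q(\alpha),\qquad F=\Q(\alpha^b)=\Q\bigl((p/q)^{1/m}\bigr).
\]
The field $L$ has degree $D$, and $p$ and $q$ are totally ramified in it. The primes $r$ and $s$ have ramification index $b$, and all other ramified primes divide $D$. Hence
\[
|\Delta_L|\asymp p^{2(D-1)}r^{2m(b-1)},\qquad|\Delta_F|\asymp p^{2(m-1)} .
\]
Now \eqref{relative} gives $\delta(L)\gg(pr^m)^{1/D}$, while $H(\alpha)\ll(pr^m)^{1/D}$. Let $p$ and $r$ tend to infinity in such a way that $m\log r/\log p\to t\in(0,\infty)$. Then
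\[
\frac{\log\delta(L)}{\log|\Delta_L|}\longrightarrow\frac{1+t}{2D\bigl(D-1+(b-1)t\bigr)} .
\]
The set of cluster points is closed, so it contains the whole interval in the theorem. For even $D$ there are no other cluster points, by \eqref{extreme}.

Finally let $D=3$. For primes $3<q<p$ put $L=\Q((p/q)^{1/3})$. Then $|\Delta_L|\asymp(pq)^2$, and
\[
3\cO_L\subset\Z+\Z(pq^2)^{1/3}+\Z(p^2q)^{1/3}.
\]
The lower bound for $\delta(L)$ is obtained as in \cite{Dub,BV2}. If a generator $\alpha$ has minimal polynomial $a_0x^3+\dots+a_3$, then $1$, $a_0\alpha$ and $a_3/\alpha$ are independent algebraic integers whose conjugates have modulus at most $H(\alpha)^3$. One of them has a nonzero coefficient at $(p^2q)^{1/3}$. Hence $\delta(L)^3\gg(p^2q)^{1/3}$.

For the upper bound let $n\asymp(p/q)^{1/3}$ be a power of $2$, and choose $0\leq c<n$ with $qc^3\equiv p\pmod n$. The integral polynomial $(q(nx+c)^3-p)/n$ defines $L$, and its coefficients are $O((p^2q)^{1/3})$. Thus $\delta(L)\asymp(p^2q)^{1/9}$. If $\log q/\log p\to t\in(0,1)$, we obtain the cluster point $(2+t)/(18(1+t))$. This completes the proof of Theorem \ref{thc}.

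If the Dedekind zeta functions of cubic fields have a common zero-free half-plane $\Re s>1-c$ with $c>0$, then \cite[Theorem 5]{BV2} shows that there are no other cluster points for $D=3$. For $D=5$, Theorem \ref{th5} shows that the largest cluster point is at least $1/20$. It would be interesting to know whether it equals $1/20$.

\end{document}
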